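# A minimal ordered structure that interprets no infinite linear order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study definable partial orders on minimal structures, that is, on infinite structures in which every definable set of elements is finite or cofinite. In all previously known examples, such an order with an infinite chain comes together with an interpretable infinite linear order, and it was open whether this must always happen. We give a negative answer. There is a minimal partial order with an infinite chain such that no model of its theory interprets an infinite linear order, in any dimension and with any parameters. We obtain examples of each of the types $\omega$, $\omega^*$ and $\omega+\omega^*$. We also obtain a pseudofinite partial order which has infinite chains and interprets no infinite linear order.

## 1 Introduction

This paper asks whether a partial order on a minimal structure has to be essentially linear. The basic examples of minimal structures with a definable order are $(\omega,<)$ and $(\omega+\omega^*,<)$. Others arise by replacing points with finite sets and adding structure. They are all *almost linear*: for a suitable definable order, incomparability is an equivalence relation with finite classes. In particular, they all interpret an infinite linear order.

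**Question.** Let $(M,<)$ be a minimal order with infinite chains. Does $M$ interpret an infinite linear order?

Our main result, Theorem 21, answers this negatively. In particular, a minimal ordered structure need not be almost linear.

Every point $x$ of our order has a rational height $h(x)$, and only finitely many points lie below a given height. The relation $x<y$ fails if $h(y)-h(x)<1$ and holds if $h(y)-h(x)>1+\varepsilon_1$. The behaviour inside the remaining narrow band has to hide the heights. A random choice does not do this, because composing two randomly blurred thresholds gives a sharp threshold. We therefore blur, each at its own scale, all relations obtained from $<$ by composition and complementation. The difficulty is to satisfy the resulting extension axioms with finitely many points in each interval of heights. Our points are binary strings which describe their neighbours by quoting parts of the neighbours' own descriptions.

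Three lines of earlier work lead to the Question. Tanović [9, 10] studied order properties of minimal structures and proved a dichotomy separating the ordered case from the symmetric one. Krupiński, Tanović and Wagner [6] reduced Podewski's conjecture on minimal fields to the ordered case, and showed that there are no almost linear minimal fields. Most recently, Jagiella [5] studied almost linear minimal orders and recorded the Question as open [5, Question 2.7].

We also borrow several ideas. Adding predicates for paths is familiar from the theory of universal graphs [2]. Truncated descriptions of witnesses are used in the finite model constructions of [7, 1]. The storage scheme of Lemma 9 is that of multiple-choice cuckoo hashing [4].

Section 2 contains the preliminaries on interpretations, words, heights and strings. Section 3 constructs the order and proves the main result. Section 4 derives the further examples, and Section 5 lists open questions.

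## 2 Preliminaries

### 2.1 Minimal Structures and Interpretations

**Definition 1.** An infinite structure $M$ is *minimal* if every subset of $M$ definable with parameters is finite or cofinite. A structure $M$ *interprets an infinite linear order* if, for some $m$, it defines with parameters a total preorder with infinitely many classes on a subset of $M^m$.

The following reduction is known (cf. [8]). We include its proof.

**Lemma 2.** *If an $\aleph_0$-saturated structure interprets an infinite linear order, then it does so with $m=1$.*

*Proof.* Let $m$ be least and suppose $m>1$. For each $(m-1)$-tuple $a$, the tuples $(a,y)$ meet finitely many classes. By saturation, they meet at most $K$ classes for some fixed $K$. Let $C_j(a)$ be the $j$-th of these classes, if it exists. Some $C_j$ takes infinitely many values, and comparing its values contradicts the choice of $m$. ∎

We write $A+B$ for the sum of partial orders in which all of $A$ lies below all of $B$.

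**Fact 3** (Feferman–Vaught [3]). *Sums preserve elementary extensions. If $X$ is definable in $A+B+C$ with parameters from $A\cup C$, then the restriction of $X$ to $B$ is definable in $B$ without parameters. Here $A$ or $C$ may be empty.*

### 2.2 Words

**Definition 4.** We define *letters* and *words* simultaneously.

- $S$ is a letter.
- A word is a nonempty finite sequence of letters.
- If $W$ is $S$ or a word with at least two letters, then $\neg W$ is a letter. In this case we put $W^*=\neg W$ and $(\neg W)^*=W$.

The *length* $|W|$ is the number of letters of $W$. The *size* $\|W\|$ is the total number of occurrences of $S$ in $W$.

There are finitely many words of each size, and $|W|\le\|W\|=\|W^*\|$. At least one of $W,W^*$ is a letter. The letter $S$ will denote the order, concatenation will denote composition, and $W^*$ will denote the complement of the converse of $W$.

Given positive reals $\varepsilon_1,\varepsilon_2,\dots$, write $\varepsilon_W=\varepsilon_{\|W\|}$ and define the *drift* by
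$$d(S)=1,\qquad d(WW')=d(W)+d(W'),\qquad d(\neg W)=-d(W)-\varepsilon_W .$$

**Lemma 5.** *The $\varepsilon_n$ can be chosen so that $1,\varepsilon_1,\varepsilon_2,\dots$ are linearly independent over $\mathbb Q$, $\varepsilon_1\le 1/4$, $\varepsilon_{n+1}\le\varepsilon_n/2$, and $|d(W)|>\varepsilon_W$ for all $W$.*

*Proof.* We choose them in turn. Let $W$ be a word of size $n$ which is not a single negated letter. Then $d(W)$ involves only $\varepsilon_j$ with $j<n$.

Moreover $d(W)\ne0$. This is clear if all letters of $W$ are $S$. Otherwise, let $j$ be the largest size of a negated letter of $W$. Negations nested inside a letter have smaller size than that letter, so the coefficient of $\varepsilon_j$ in $d(W)$ is negative.

It now suffices to take $\varepsilon_n$ independent of the earlier numbers, sufficiently small, and in particular below $|d(W)|/2$ for all such $W$. ∎

We fix such a sequence. A word of size $n$ contains at most $2n-1$ negation signs, so
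$$|d(W)|+\varepsilon_W\le 2\|W\|. \tag{1}$$

### 2.3 Heights

Fix integers $\kappa_1,\kappa_2,\dots$ with
$$\kappa_n\ge2^{10n},\qquad \kappa_n\ge4n/\varepsilon_n,\qquad \kappa_{n+1}\ge2\kappa_n .$$
Then $\kappa_n-2n\ge\kappa_{n-1}$ for $n\ge2$. We take $\kappa_1$ large enough for the asymptotic estimates in Section 2.4 and Proposition 18. All constants implicit in those estimates are absolute.

The set of *heights* is
$$\mathbb H=\{m+i/m:\ m,i\in\mathbb N,\ m\ge\kappa_1,\ i<m\}.$$

**Definition 6.** For $h,h'\in\mathbb H$, the *excess* of $(W,h,h')$ is $e(W,h,h')=h'-h-d(W)$. The triple is *tight* if its excess is less than $\varepsilon_W/2$.

For a letter $a$, let $\varphi_a(h)$ be the least height which is at least $h+d(a)$. Extend this to words by $\varphi_{WW'}=\varphi_{W'}\circ\varphi_W$.

Each $\varphi_W$ is nondecreasing, and $\varphi_W(h)\ge h+d(W)$. The excess is additive under concatenation, and
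$$e(W,h,h')+e(W^*,h',h)=\varepsilon_W. \tag{2}$$

**Lemma 7.**

(a) *Exactly one of $(W,h,h')$ and $(W^*,h',h)$ is tight.*

(b) *Let $W=W_1\cdots W_m$. Suppose that $e(W_i,h_{i-1},h_i)\ge0$ for all $i$ and $e(W,h_0,h_m)\le\varepsilon_W$. Then every block $U=W_{i+1}\cdots W_j$ satisfies $e(U,h_i,h_j)\le\varepsilon_U$, and $(U,h_i,h_j)$ is tight unless $U$ is all of $W$.*

(c) *If $h\ge\kappa_{\|W\|}$ and $(W,h,h')$ is not tight, then $\varphi_W(h)\le h'$.*

*Proof.* Heights are rational and drifts are integer combinations of $1,\varepsilon_1,\varepsilon_2,\dots$. So the excess of $(W,h,h')$ never equals $\varepsilon_W/2$. Now (a) follows from (2).

In (b), the excess of a block is at most $\varepsilon_W$, and $\varepsilon_W\le\varepsilon_U/2$ for a proper block.

Part (c) is immediate for a letter. Otherwise let $n=\|W\|\ge2$. The computation of $\varphi_W(h)$ rounds up at most $n$ times, each time by at most $2/\kappa_n$. The total error is at most $\varepsilon_W/2$. ∎

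### 2.4 Strings and Graded Sets

**Definition 8.** For $f\ge\lfloor\log_2\kappa_1\rfloor$ and $0\le r\le\lfloor f/2\rfloor$, put
$$b_f=2^{2f+4},\qquad c(f,r)=2^{2^{2f-3r}}.$$
*Format $f$* is a finite set of bit positions, divided into *levels* $0,\dots,\lfloor f/2\rfloor$. Level $r$ consists of $2c(f,r)$ *cells*, each with $b_f$ positions. The top level has $b_f$ further positions, called the *header*. Different formats are disjoint.

A *literal* $\lambda$ is a position together with a bit. Its level is $\operatorname{lev}\lambda$, and $\bar\lambda$ is the opposite literal. Two sets of literals *conflict* if one contains some $\lambda$ and the other contains $\bar\lambda$. A *string* of format $f$ is a set containing exactly one literal for each position of that format.

A *name* is a tuple $t=(i,\ell,f,f')$, where $1\le i,\ell\le f$ and $f,f'$ are formats with $|f-f'|\le1$. We put $|t|=\ell$. An *entry* of format $f$ is a pair $(t,\lambda)$, where $t$ is such a name and $\lambda$ is a literal of format $f'$.

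There are at most $2^{O(f)}c(f+1,0)\le 2^{b_f/2}$ entries of format $f$. We number them by distinct nonzero sequences of $b_f$ bits.

**Lemma 9.** *For each level $r$ of format $f$, one can assign to every entry at most $b_f$ cells of level $r$, its* addresses*, so that any $c(f,r)$ or fewer entries can be given pairwise distinct addresses.*

*Proof.* Choose $b_f$ addresses for each entry independently and uniformly. Let $j\le c(f,r)$. The probability that some $j$ entries have all their addresses among some $j$ cells is at most
$$\bigl(2^{b_f/2}\cdot2c(f,r)\bigr)^j\,2^{-b_fj}\le4^{-j}.$$
These bounds sum to less than $1$, so for some choice this never happens. Apply Hall's theorem. ∎

Fix such addresses. A set of literals *spells* the entry $(t,\lambda)$ if it contains all $b_f$ literals saying that some address of this entry holds its number. We require the level $r$ of that address to satisfy $|r-\operatorname{lev}\lambda|\le|t|$.

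**Definition 10.** A *graded set* of format $f$ is a sequence $G=(G_r)_{r\in\mathbb Z}$ of sets of literals of format $f$, such that $G_r\supseteq G_{r+1}$ and all members of $G_r$ have level at least $r$. A string $u$ is regarded as a graded set, with $u_r$ consisting of its literals of level at least $r$.

For $t=(i,\ell,f,f')$, define the graded set $G[t]$ of format $f'$ by
$$G[t]_r=\{\lambda:\ G_{r+|t|}\text{ spells }(t,\lambda)\}.$$
For a sequence $\sigma=t_1\cdots t_m$ of names with matching formats, put $G[\sigma]=G[t_1]\cdots[t_m]$ and $|\sigma|=\sum_j|t_j|$.

The following two relations hold only between graded sets of the same format.

- $G\approx G'$ if $G_r$ and $G'_{r'}$ do not conflict whenever $r+r'=-1$ (equivalently, whenever $r+r'\ge-1$).
- $G\sqsubseteq G'$ if $G_r\subseteq G'_r$ for all $r\ge-1$.

One should think of $u[t]$ as what $u$ says about a neighbour. The relation $\approx$ ignores a disagreement if both sides record it at low grades. On strings, $\approx$ is equality.

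We unfold the definition of $G[\sigma]$ as follows. The only $\emptyset$-*code* of $\lambda$ is $\{\lambda\}$. A $t\sigma$-code is obtained from a $\sigma$-code by replacing each member $\mu$ with a minimal set spelling $(t,\mu)$. Then $\lambda\in G[\sigma]_r$ if and only if $G_{r+|\sigma|}$ contains a $\sigma$-code of $\lambda$. Induction on $\sigma$ gives two properties.

- **(C1)** All members of a $\sigma$-code of $\lambda$ have level at least $\operatorname{lev}\lambda-|\sigma|$.
- **(C2)** If $|\sigma|\le f$ and all formats in $\sigma$ are at most $f+1$, then the union of *all* $\sigma$-codes of $\lambda$ has at most $(f\,b_{f+1}^2)^f=2^{O(f^2)}$ members.

**Lemma 11.** *Let $u$ be a string.*

(a) *If $G\approx u$, then $G\sqsubseteq u$. If $G\sqsubseteq G'$, then $G[t]\sqsubseteq G'[t]$.*

(b) *If $G\approx u$ and $u[\sigma]\approx G'$, then $G[\sigma]\approx G'$.*

(c) *If $G\approx A$ implies $G\approx A'$ for every $G$, then $A'\sqsubseteq A$.*

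*Proof.* (a) For $r\ge-1$ we have $u_{-1-r}=u$, which gives the first claim. The second holds because $r+|t|\ge0$ for such $r$.

(b) Suppose $\lambda\in G[\sigma]_r$ and $\bar\lambda\in G'_{r'}$, with $r+r'=-1$. Take a $\sigma$-code $Q\subseteq G_{r+|\sigma|}$ of $\lambda$. By (C1), its members have level at least $r'-|\sigma|$. Since $Q$ does not conflict with $u_{r'-|\sigma|}$, we get $Q\subseteq u$. Hence $\lambda\in u[\sigma]_r$, a contradiction.

(c) Let $\mu\in A'_r$ with $r\ge-1$. Put $G_s=\{\bar\mu\}$ for $s\le-1-r$, and $G_s=\emptyset$ otherwise. Then $G\not\approx A'$, so $G\not\approx A$, so $\mu\in A_r$. ∎

## 3 Construction of the Order

### 3.1 Sound Systems

**Definition 12.** A *system* is a set $V$ of strings, called *vertices*, with the following data. Each vertex $u$ has a height $h(u)\in\mathbb H$, and its format is $f=\lfloor\log_2h(u)\rfloor$. It has a *colour* less than $2^{f^2}$ and at most $f$ *slots*.

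The $i$-th slot has a direction (*in* or *out*), a word $W$, and a *target* $v\in V$. We require $t=(i,|W|,f,f')$ to be a name, where $f'$ is the format of $v$. We identify the slot with $t$ and write $w(t)=W$ and $ut=v$. For an out-slot we require
$$\varphi_W(h(u))\le h(v)\quad\text{and}\quad e(W,h(u),h(v))\le\varepsilon_W. \tag{3}$$
For an in-slot we require the same with $u$ and $v$ exchanged.

The header of $u$ records, in a fixed encoding, the height and colour of $u$, and the direction, word and target height of each slot. This takes $O(f^2)\le b_f$ bits.

In triples $(W,h,h')$ we often write vertices in place of their heights.

An *out-path* of $u$ is a possibly empty sequence $\sigma=t_1\cdots t_m$, where $t_1$ is an out-slot of $u$, $t_2$ is an out-slot of $ut_1$, and so on. Its end is denoted by $u\sigma$, and its word is $w(\sigma)=w(t_1)\cdots w(t_m)$. *In-paths* are defined in the same way from in-slots, except that $w(\sigma)=w(t_m)\cdots w(t_1)$. We put $\|\sigma\|=\|w(\sigma)\|$.

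By (3), every slot has nonnegative excess. By (1) and (3), $|h(u\sigma)-h(u)|\le2\|\sigma\|$.

**Definition 13.** A *$W$-link from $x$ to $y$* is a pair $(\sigma,\tau)$, where $\sigma$ is an out-path of $x$, $\tau$ is an in-path of $y$, and
$$w(\sigma)w(\tau)=W,\qquad x[\sigma]\approx y[\tau].$$
We define binary relations on $V$ as follows.

- If $(W,x,y)$ is tight, then $W(x,y)$ holds iff there is a $W$-link from $x$ to $y$.
- Otherwise, $W(x,y)$ holds iff there is no $W^*$-link from $y$ to $x$.

These relations do not change when vertices are added to the system. To compose two links, we must pass through their common endpoint. The next definition makes this possible.

**Definition 14.** Let $p,q$ be vertices, and let $A,A'$ be graded sets of their respective formats.

The pair $(A,A')$ *bridges* $(U,p,q)$ if there are an out-path $\xi$ of $p$ and an in-path $\xi'$ of $q$, with $w(\xi)w(\xi')=U$, such that for all graded sets $G,G'$,
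$$G\approx A\ \text{ and }\ A'\approx G'\quad\Longrightarrow\quad G[\xi]\approx G'[\xi'].$$

The pair *seals* $(U,p,q)$ if this triple is not tight and the following hold:

- for each out-slot $t$ of $q$ with word $U^*$ and target height $h(p)$, the sets $A'[t]_{-1}$ and $A_{-1}$ conflict;
- for each in-slot $t$ of $p$ with word $U^*$ and target height $h(q)$, the sets $A[t]_{-1}$ and $A'_{-1}$ conflict.

A *peak* at $u$ is a pair $(\tau,\tau')$ of a nonempty in-path and a nonempty out-path of $u$. Its triple is $(U,u\tau,u\tau')$, where $U=w(\tau)w(\tau')$. The peak is *relevant* if $h(u\tau)\ge\kappa_{\|U\|}$ and its triple has excess at most $\varepsilon_U$.

A system is *sound* if every vertex $u$ satisfies the following conditions.

- **(S1)** For each slot $t$, we have $u[t]_r\subseteq ut$ for all $r$, and $(ut)_r\subseteq u[t]_{r-2|t|}$ for $r\ge|t|$.
- **(S2)** For each relevant peak $(\tau,\tau')$ at $u$, the pair $(u[\tau],u[\tau'])$ bridges or seals its triple.
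- **(S3)** Let $t$ be a slot of $u$ whose word is a letter $W^*$.
  - If $t$ is an out-slot, $\sigma$ is an out-path of $ut$, $\tau$ is an in-path of $u$, and $w(\sigma)w(\tau)=W$, then $u[t\sigma]\not\approx u[\tau]$.
  - If $t$ is an in-slot, $\sigma$ is an out-path of $u$, $\tau$ is an in-path of $ut$, and $w(\sigma)w(\tau)=W$, then $u[\sigma]\not\approx u[t\tau]$.

If one or both of $\tau,\tau'$ are empty, then $(u[\tau],u[\tau'])$ automatically bridges the corresponding triple, by Lemma 11(b).

**Lemma 15.** *Assume (S1) for all vertices.*

(a) *For every path $\sigma$ of $u$ and every $r$, we have $u[\sigma]_r\subseteq u\sigma$. In particular $u[\sigma]\approx u\sigma$. If $r\ge|\sigma|$, then $(u\sigma)_r\subseteq u[\sigma]_{r-2|\sigma|}$.*

(b) *Let $\sigma,\tau$ be paths of $x,y$ with $\|\sigma\|+\|\tau\|\le n$, and let $h(x)\ge\kappa_n-2n$. If $x[\sigma]\approx y[\tau]$, then $x\sigma$ and $y\tau$ have the same header. They also have the same paths of size at most $n$, with the same words.*

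*Proof.* Part (a) follows from (S1) by induction on $\sigma$.

For (b), put $p=x\sigma$ and $q=y\tau$. By (a), $p_n\subseteq x[\sigma]_{n-2|\sigma|}$ and $q_n\subseteq y[\tau]_{n-2|\tau|}$. The two indices have nonnegative sum, so $p_n=q_n$.

Suppose that two vertices $p',q'$ of the same format satisfy $p'_r=q'_r$, where $r\ge0$ is at most the top level. Then they have the same header, and hence the same slots. For each slot $t$,
$$(p't)_{r+|t|}\subseteq p'[t]_{r-|t|}=q'[t]_{r-|t|}\subseteq q't .$$
So $p't$ and $q't$ agree from level $r+|t|$ on.

Iterate this along a path of $p$ of size at most $n$. All vertices on the path have height at least $\kappa_n-6n$, so their top levels are at least $2n$. ∎

**Proposition 16.** *In a sound system, let $x,y,z$ have heights at least $\kappa_n$, and let $\|W\|\le n$.*

(a) *Exactly one of $W(x,y)$ and $W^*(y,x)$ holds.*

(b) *If there is a $W$-link from $x$ to $y$, then $W(x,y)$.*

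(c) *If $W(x,y)$, then $\varphi_W(h(x))\le h(y)$, and so $e(W,x,y)\ge0$. If $e(W,x,y)>\varepsilon_W$, then $W(x,y)$.*

(d) *If $\|WW'\|\le n$, $W(x,y)$ and $W'(y,z)$, then $WW'(x,z)$.*

*Proof.* Part (a) follows from Lemma 7(a).

(b) It is enough to show that a $W$-link $(\sigma,\tau)$ from $x$ to $y$ excludes a $W^*$-link from $y$ to $x$. This statement is symmetric, so assume that $W^*$ is a letter. A $W^*$-link then consists of a single slot $t$.

Suppose that $t$ is an out-slot of $y$ with $y[t]\approx x$. By Lemma 15(b), $\sigma$ is a path of $yt$. By Lemma 11(b), $y[t\sigma]\approx y[\tau]$, contradicting (S3). An in-slot of $x$ is treated in the same way.

(c) If the triple is not tight, use Lemma 7(c). Otherwise there is a link $(\sigma,\tau)$. We have $h(x\sigma)=h(y\tau)$ by Lemma 15(b), and we apply (3) along both paths. The second assertion follows from the first one for $W^*$, together with (a) and (2).

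(d) By (c), we may assume $e(WW',x,z)\le\varepsilon_{WW'}$. By Lemma 7(b), both premises are tight, so they are witnessed by links
$$x[\sigma]\approx y[\tau],\qquad y[\tau']\approx z[\sigma'].$$
Put $U=w(\tau)w(\tau')$. If $(\tau,\tau')$ is a peak, it is relevant. The bound on its excess comes from Lemma 7(b). Its initial height is $h(x)$ if $\sigma$ is empty. Otherwise $\|U\|<n$ and the initial height is at least $\kappa_n-2n\ge\kappa_{n-1}$.

Suppose that $(y[\tau],y[\tau'])$ bridges the triple, with paths $\xi,\xi'$. By Lemma 15(b), $(\sigma\xi,\sigma'\xi')$ is a $WW'$-link from $x$ to $z$, and (b) applies.

Suppose instead that the pair seals the triple. Then the triple is not tight, so $U=WW'$ and $\sigma,\sigma'$ are empty. Thus $y[\tau]\sqsubseteq x$ and $y[\tau']\sqsubseteq z$, and $x,z$ have the same headers as $y\tau,y\tau'$.

Since $U^*$ is a letter, a $U^*$-link from $z$ to $x$ would consist of one slot. Say it is an out-slot $t$ of $z$ with $z[t]\approx x$. Its target height is $h(x)$, and
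$$y[\tau't]\sqsubseteq z[t]\sqsubseteq x .$$
So the string $x$ contains the conflicting sets $y[\tau't]_{-1}$ and $y[\tau]_{-1}$, which is impossible. The case of an in-slot of $x$ is symmetric. Hence $U(x,z)$. ∎

### 3.2 Adding a Vertex

**Definition 17.** An *$n$-demand* over a tuple $\bar x$ is a set $D$ of conditions on an unknown $z$. Each condition has the form $W(x,z)$ or $W(z,x)$, with $x$ in $\bar x$ and $\|W\|\le n$. We require the following.

- **(D1)** If $W(x,z)$ and $W'(z,y)$ belong to $D$, then $WW'(x,y)$ holds.
- **(D2)** If $(UW)^*(z,x)$ and $W(y,z)$ belong to $D$, then $U(x,y)$ fails. If $(WU)^*(x,z)$ and $W(z,y)$ belong to $D$, then $U(y,x)$ fails. Here $U$ may be empty, in which case it denotes equality.

A height $h$ is *feasible* for $D$ if $\varphi_W(h(x))\le h$ for all $W(x,z)\in D$, and $\varphi_W(h)\le h(x)$ for all $W(z,x)\in D$.

**Proposition 18.** *Let $V$ be a sound system and $D$ an $n$-demand over $\bar x$ in $V$. Let $h\ge\kappa_{2n+1}$ be feasible for $D$, and put $f=\lfloor\log_2h\rfloor$. Assume that $\bar x$ and $D$ each have at most $f$ members. Assume also that, when $z$ is given height $h$, each condition in $D$ with word $W$ has excess at most $\varepsilon_W$.*

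*Then $V$ extends, by at most one vertex, to a sound system in which $D$ has a solution of height $h$ outside $\bar x$.*

*Proof.* We build a string $z$ of format $f$ and height $h$. It has an in-slot for each condition $W(x,z)$ and an out-slot for each condition $W(z,x)$, in both cases with word $W$ and target $x$. Requirement (3) holds by assumption. The paths and peaks of $z$ are now determined.

We have $2n\le f/10$. The word $U$ of a relevant peak at $z$ satisfies $2^{10\|U\|}\le h+2\|U\|$, so $\|U\|\le(f+1)/10$. Consequently, all paths used below have size at most $f/4$, and all vertices on them have format at most $f+1$. There are $2^{O(f\log f)}$ such paths.

Give $z$ a colour different from the colours of the members of $\bar x$ and of all $z\rho$ with $1\le\|\rho\|\le2n$. This fixes the header.

**Step 1: the peaks, with full information about the targets.**

*Claim.* Let $(t\tau,t'\tau')$ be a relevant peak at $z$, with triple $(U,p,q)$. Put $x=zt$ and $y=zt'$. Then $(x[\tau],y[\tau'])$ bridges or seals $(U,p,q)$.

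Let $U_0=w(t)w(t')$. By (D1), $U_0(x,y)$ holds.

Suppose first that $(U_0,x,y)$ is not tight. By Lemma 7(b), $\tau$ and $\tau'$ are empty, so $U=U_0$. There is no $U^*$-link from $y$ to $x$. Let $s$ be an out-slot of $y$ with word $U^*$ and target height $h(x)$. Then $y[s]$ has the format of $x$, and $y[s]\not\approx x$. Since $|s|=1$, every $y[s]_r$ is contained in $y[s]_{-1}$. Hence $y[s]_{-1}$ conflicts with $x=x_{-1}$. In-slots of $x$ are treated in the same way, so $(x,y)$ seals the triple.

Now suppose that $(U_0,x,y)$ is tight. Take a $U_0$-link $(\alpha,\beta)$, so that $x[\alpha]\approx y[\beta]$. We use Lemma 15(b), with $\|U\|$ in place of $n$, to identify headers and paths at the ends of links.

Consider $(\tau,\alpha)$ at $x$. Its word is an initial block of $U$, so if it is a peak, it is relevant.

If its triple is sealed by $(x[\tau],x[\alpha])$, then its word is all of $U$, by Lemma 7(b). So $\beta,\tau'$ are empty and $x[\alpha]\sqsubseteq y$. By Lemma 11(a), $(x[\tau],y)$ seals $(U,p,q)$, as required.

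Otherwise its triple is bridged, by paths $\eta,\eta'$. Then $\beta\eta'$ is an in-path of $y$, and
$$G\approx x[\tau]\quad\Longrightarrow\quad G[\eta]\approx y[\beta\eta']. \tag{4}$$
Taking $G=p$, we see that $p\eta$ and $y\beta\eta'$ have the same header and the same paths of size at most $\|U\|$.

Next consider $(\beta\eta',\tau')$ at $y$. Its word is a final block of $U$. If it is a peak, it is relevant, just as in the proof of Proposition 16(d).

If its triple is sealed by $(y[\beta\eta'],y[\tau'])$, then $\eta$ is empty. By (4) and Lemma 11(c), $y[\beta\eta']\sqsubseteq x[\tau]$. So $(x[\tau],y[\tau'])$ seals $(U,p,q)$.

Otherwise its triple is bridged, by paths $\zeta,\zeta'$. By (4), $(x[\tau],y[\tau'])$ then bridges $(U,p,q)$, with paths $\eta\zeta$ and $\zeta'$. This proves the Claim.

For each relevant peak, fix one alternative of the Claim, together with its witnesses.

**Step 2: the entries of $z$.**

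For every slot $t$ and every literal $\nu\in zt$ with $\operatorname{lev}\nu\ge|t|$, place the entry $(t,\nu)$ on level $\operatorname{lev}\nu-|t|$. We call these entries *copies*.

A *request* is a triple $(t\rho,s,\mu)$, where $t\rho$ is a path of $z$ and $\mu\in(zt)[\rho]_s$. Its *level* is $X=\max(0,s+|t\rho|)$. To grant it, choose a $\rho$-code of $\mu$ inside $(zt)_{s+|\rho|}$. For each member $\nu$ of this code with $\operatorname{lev}\nu<X+|t|$, place $(t,\nu)$ on level $X$.

This placement is allowed, since $\operatorname{lev}\nu\ge X-|t|$. The other members of the code already have copies on levels at least $X$. So granting the request ensures that $\mu\in z[t\rho]_s$.

We grant three kinds of requests.

**(R1)** For each peak for which we fixed the sealing alternative, and each conflict required by the definition of sealing, request one pair of conflicting literals, along their respective paths and with $s=-1$. These requests have level at most $|U|\le f/2$.

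**(R2)** Consider an instance of the first clause of (S3) for $z$ in which the in-path is nonempty. Write the two paths as $t\sigma$ and $t'\tau$, and put $x=zt$ and $y=zt'$. Then
$$w(t)=\bigl(w(\sigma)\,w(\tau)\,w(t')\bigr)^*.$$
By (D2) and Proposition 16(b), we have $x[\sigma]\not\approx y[\tau]$.

If the formats differ, nothing is needed. Otherwise choose $\mu\in x[\sigma]_s$ with $\bar\mu\in y[\tau]_{s'}$ and $s+s'=-1$. The set $x[\sigma]_s$ is constant for $s\le-|\sigma|$, and similarly for $y[\tau]$, so we can take $s,s'<n$. Request $(t\sigma,s,\mu)$ and $(t'\tau,s',\bar\mu)$. Their levels are at most $2n$. Do the same for the second clause of (S3).

**(R3)** Let $(\rho,\rho')=(t\tau,t'\tau')$ be a peak with triple $(U,p,q)$ for which we fixed bridging paths $\xi,\xi'$. For every $R\ge|\rho|$ and every $\lambda\in p[\xi]_{R-|\xi|}$, request $(\rho',R-|U|,\mu)$ for all $\mu$ such that

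- $\mu\in(zt')[\tau']_{R-|U|}$, and
- $\bar\mu$ belongs to some $\xi'$-code of $\bar\lambda$.

These requests have level $R-|\rho|\le R-1$. If $\lambda$ exists, then $R$ is at most the top level of $p$, so the requests have level at most $\lfloor f/2\rfloor$. Also make the corresponding requests with the two sides of the peak exchanged.

**Step 3: the entries fit.**

Fix a level $X$. A string of format at most $f+1$ has at most $2^{O(f)}\sqrt{c(f,X)}$ literals of level greater than $X$, because
$$2(f+1)-3(X+1)=(2f-3X)-1.$$
This bounds the number of copies on level $X$ for each slot.

It also bounds the number of literals $\lambda$ in (R3) which contribute to level $X$, for each side of each peak. Indeed, $R>X$, and $|p[\xi]_{R-|\xi|}|\le|p_R|$ because a cell holds at most one entry. By (C2), each such $\lambda$ gives $2^{O(f^2)}$ requests.

There are $2^{O(f^2)}$ requests in (R1) and (R2), and every request places $2^{O(f^2)}$ entries. So the number of entries on level $X$ is at most
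$$2^{O(f^2)}\sqrt{c(f,X)}\le c(f,X),$$
where we use $\sqrt{c(f,X)}\ge2^{2^{f/2-1}}$.

By Lemma 9, we can write these entries at distinct addresses. Fill all remaining cells with zeros. This defines the string $z$.

**Step 4: verification.**

The string $z$ spells only entries $(t,\nu)$ with $\nu\in zt$. Together with the copies, this gives (S1). In particular, $z[t]\approx x$ whenever $x$ is the intended target of $t$.

If the string $z$ already belongs to $V$, leave $V$ unchanged. Otherwise add $z$ with the slots described above. We check (S2) and (S3) in the latter case.

For (S3), the instances with two nonempty paths follow from (R2). In the remaining instances, a failure would give $z[\rho]\approx z$ with $1\le\|\rho\|\le2n$. By Lemma 15(b), $z\rho$ and $z$ would have the same colour, contrary to our choice.

For (S2), the sealed peaks are handled by (R1). Consider a bridged peak, in the notation of (R3). Let $G\approx z[\rho]$ and $z[\rho']\approx G'$, and suppose that $G[\xi]\not\approx G'[\xi']$. The formats agree, since $p[\xi]\approx q[\xi']$ by the Claim. So there are $\lambda,R,R'$ with
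$$\lambda\in G[\xi]_{R-|\xi|},\qquad \bar\lambda\in G'[\xi']_{R'-|\xi'|},\qquad R+R'=|U|-1=|\rho|+|\rho'|-1 .$$
Either $R\ge|\rho|$ or $R'\ge|\rho'|$. By symmetry, assume the former.

By Lemma 15(a), $p_R\subseteq z[\rho]_{R-2|\rho|}$. Since $R+(R-2|\rho|)\ge0$, the set $G_R$ does not conflict with $p_R$. Thus $G_R\subseteq p_R$, and so $\lambda\in p[\xi]_{R-|\xi|}$.

Let $Q\subseteq G'_{R'}$ be a $\xi'$-code of $\bar\lambda$. Define $G''_r=Q$ for $r\le R'$, and $G''_r=\emptyset$ otherwise. Then $p[\xi]\not\approx G''[\xi']$. As $p\approx(zt)[\tau]$, the bridging property from the Claim gives $(zt')[\tau']\not\approx G''$.

Hence some $\mu\in(zt')[\tau']_{-1-R'}$ has $\bar\mu\in Q$. Since $-1-R'=R-|U|$, this $\mu$ was requested in (R3). Therefore $\mu\in z[\rho']_{-1-R'}$ and $\bar\mu\in G'_{R'}$, contradicting $z[\rho']\approx G'$. This proves (S2).

In both cases, $z$ is now a vertex of a sound system. Its height, colour and slots are determined by its header, so it has height $h$ and lies outside $\bar x$. The relations $z[t]\approx x$ depend only on the string. They give a link for every condition in $D$, and Proposition 16(b) completes the proof. ∎

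### 3.3 Main Result

Start with the empty system and apply Proposition 18 repeatedly, so that each of the countably many instances that arise is eventually treated. Let $V$ be the union of the resulting chain. It is a sound system.

Every height occurs in $V$, by the case of the empty demand with $n=0$. Each format has finitely many strings, so **only finitely many vertices lie below any given height**.

**Corollary 19.** *For all $n,k\ge1$ there is $N$ such that the following hold for every $n$-demand $D$ over a $k$-tuple $\bar x$ of vertices of heights at least $N$.*

(a) *If $h\ge N$ is feasible for $D$, then $D$ has a solution of height $h$ outside $\bar x$.*

(b) *Some $h\ge\min_i h(x_i)-4n$ is feasible for $D$.*

*Proof.* Take $N\ge\kappa_{2n+1}$ such that $\lfloor\log_2N\rfloor$ is at least $2k$ times the number of words of size at most $n$.

(a) Conditions with excess greater than $\varepsilon_W$ hold automatically, by Proposition 16(c). Proposition 18 applies to the remaining ones.

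(b) Suppose $D$ contains conditions of the form $W(x,z)$. Let $h$ be the largest of the values $\varphi_W(h(x))$ for these conditions, and fix a condition attaining it. For $W'(z,y)\in D$, (D1) and Proposition 16(c) give
$$\varphi_{W'}(h)=\varphi_{WW'}(h(x))\le h(y).$$
So $h$ is feasible, and $h\ge h(x)-2n$ by (1). If there are no such conditions, take $h=\lfloor\min_ih(x_i)\rfloor-3n$ and use Lemma 7(c). ∎

Let $T_0$ be the theory with a binary relation symbol for each word and the following axioms.

1. Exactly one of $W(x,y)$ and $W^*(y,x)$ holds.
2. $W(x,y)\wedge W'(y,z)\to WW'(x,z)$.
3. $W(x,x)$ holds if $d(W)<0$ and fails if $d(W)>0$.
4. For all $n,k\ge1$, every $n$-demand over a $k$-tuple has a solution outside that tuple.

Each instance of axiom 4 is first-order, because (D1) and (D2) are quantifier-free conditions on the tuple.

**Lemma 20.** *The theory $T_0$ eliminates quantifiers, and all elements of its models have the same type.*

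*Proof.* By axiom 3, all elements have the same quantifier-free type. Let $\bar x\mapsto\bar x'$ be a nonempty finite partial isomorphism between $\aleph_0$-saturated models, and let $z\notin\bar x$.

By axioms 1 and 2, the conditions of size at most $n$ that are true of $z$ over $\bar x$ form an $n$-demand. Its copy is an $n$-demand over $\bar x'$. By axiom 4 and saturation, some $z'\notin\bar x'$ solves these copies for all $n$. By axioms 1 and 3, $z\mapsto z'$ extends the partial isomorphism. ∎

**Theorem 21** (Main Theorem). *Put $x<y$ iff $S(x,y)$, and let $M=(V,<)$. Then $M$ is a minimal partial order in which every element lies below all but finitely many elements. No model of $\operatorname{Th}(M)$ interprets an infinite linear order.*

*Proof.* By Proposition 16(c), $x<y$ implies $h(y)-h(x)\ge1$, and $h(y)-h(x)>5/4$ implies $x<y$. So $<$ is a strict partial order, and every element lies below all but finitely many elements. In particular, there are infinite chains.

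Let $V'$ be an $\aleph_1$-saturated elementary extension of $V$ in the language of all the relations $W$. Put $P=V'\setminus V$ and $M'=(V',<)$. Then $M'=M+(P,<)$.

Each instance of axioms 1–3 holds in $V$ outside a finite set, by Proposition 16 and Lemma 5. So it holds in $P$. By Corollary 19 and elementarity, a demand over a nonempty tuple from $P$ has a solution outside that tuple and outside any given finite subset of $V$. By saturation, it has such a solution in $P$. Thus $P\models T_0$.

By Fact 3 and Lemma 20, all elements of $P$ have the same type over $V$ in $M'$. Every infinite definable subset of $M$ acquires a point in $P$. Hence $M$ is minimal.

Suppose that some model of $\operatorname{Th}(M)$ interprets an infinite linear order. By saturation and Lemma 2, $M'$ defines a total preorder with infinitely many classes on a set of elements. By saturation, infinitely many of these classes meet $P$.

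By Fact 3 and Lemma 20, the restriction of this preorder to $P$ is given by a quantifier-free formula $\chi(y,y',\bar a)$. Here $\bar a$ is a nonempty tuple from $P$, and the words in $\chi$ have size at most some $n$. By saturation and the pigeonhole principle, there are a finite set $F\subseteq V$ and elements $b,b'\in P\setminus\bar a$ such that:

- (i) $\chi(y,y',\bar a)$ is a total preorder on $\{y\notin F:\chi(y,y,\bar a)\}$;
- (ii) $b$ and $b'$ lie in different classes of this preorder;
- (iii) $b$ and $b'$ satisfy the same conditions of size at most $n$ over $\bar a$.

By elementarity, we can instead choose $\bar a$ and $b,b'\notin\bar a$ in $V$, of arbitrarily large heights, so that (i)–(iii) hold in $V$. Assume $h(b)\le h(b')$.

The conditions in (iii) form an $n$-demand $D$, by Proposition 16(a),(d). Both $h(b)$ and $h(b')$ are feasible for $D$, by Proposition 16(c). Since the maps $\varphi_W$ are nondecreasing, every height between them is feasible too. By Corollary 19(a), each such height $h$ carries a solution $z_h\notin\bar a$. All these solutions lie in the domain of the preorder.

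Choose $\delta>0$ below $|d(W)|-\varepsilon_W$ for all words of size at most $n$. We may assume that the heights are so large that consecutive terms of the sequence
$$b,\ z_{h(b)},\ \dots,\ z_{h(b')},\ b'$$
have heights differing by less than $\delta$.

Let $y,y'$ be consecutive terms. By Proposition 16(c), each of $W(y,y')$ and $W(y',y)$ is equivalent to $d(W)<0$, for $\|W\|\le n$. Also, $y$ and $y'$ satisfy the same conditions of size at most $n$ over $\bar a$. Hence $\chi(y,y',\bar a)\leftrightarrow\chi(y',y,\bar a)$, so $y$ and $y'$ lie in the same class. It follows that $b$ and $b'$ lie in the same class, contradicting (ii). ∎

## 4 Further Examples

The order $M$ has type $\omega$, in the sense that it has an infinite chain and each element has finitely many predecessors. Its reverse $M^{op}$ has type $\omega^*$. The two-sided type $\omega+\omega^*$ also occurs.

**Corollary 22.** *The order $M+M^{op}$ is minimal, and no model of its theory interprets an infinite linear order.*

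*Proof.* By Fact 3, $M+M^{op}$ has the elementary extension
$$M'+(M')^{op}=M+(P+P^{op})+M^{op}.$$
This extension is interpretable in $M'$. So it is $\aleph_1$-saturated and interprets no infinite linear order, which proves the second assertion.

For minimality, it is enough, as in Theorem 21, to expand $P+P^{op}$ to a model of $T_0$. Let $W^{\mathrm{rev}}$ be obtained by reversing all concatenations in $W$, including those under negations. This operation preserves size and drift. Interpreting $W(x,y)$ as $W^{\mathrm{rev}}(y,x)$ makes $P^{op}$ a model of $T_0$.

On the sum, let every relation hold from $P$ to $P^{op}$ and none hold in the other direction. Axioms 1–3 are clear. By (D1), a demand cannot contain both a condition $W(x,z)$ with $x\in P^{op}$ and a condition $W'(z,y)$ with $y\in P$. If it contains none of the first kind, solve its restriction to $P$ inside $P$. Otherwise solve its restriction to $P^{op}$ inside $P^{op}$. The remaining conditions hold automatically. ∎

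**Corollary 23.** *There is a pseudofinite partial order with an infinite chain such that no model of its theory interprets an infinite linear order.*

*Proof.* Take the set of predecessors in $M'$ of an element of $P$. It is pseudofinite, because all sets of predecessors in $M$ are finite. It contains $M$, so it has an infinite chain. Being definable in $M'$, it is $\aleph_1$-saturated and interprets no infinite linear order. ∎

## 5 Open Questions

Our construction uses infinitely many scales $\varepsilon_n$ and makes no attempt to limit the number of types.

**Question 1.** If a minimal ordered structure has a small theory, must it interpret an infinite linear order?

The number of strings available at a given height grows very quickly.

**Question 2.** How slowly can the number of elements incomparable with $x$ grow, as a function of the number of predecessors of $x$, in a counterexample of type $\omega$?
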